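\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cf}{{\rm cf}}
\newcommand{\pp}{{\rm pp}}
\newcommand{\bd}{{\rm bd}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\cC}{{\mathscr C}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cU}{{\mathscr U}}

\begin{document}

\title{No universal group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of Shelah's theorem that the class of
groups has the oak property and, under suitable cardinal arithmetic, has no
universal member. First, we witness the oak property by conjugating
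transpositions. Second, we show directly that if $\lambda$ is regular and
$\mu^+<\lambda<2^\mu$, then no group of cardinality $\lambda$ embeds all the
subgroups of $\Sym(3)^\lambda$ of that cardinality. Third, we adapt the
argument to cardinals which may be singular.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0 \quad Introduction
\medskip

\noindent \S1 \quad On the oak property
\begin{enumerate}
\item[] [The formula $y=zxz^{-1}$ has it, already in a symmetric group.]
\end{enumerate}
\medskip

\noindent \S2 \quad No universal group
\begin{enumerate}
\item[] [We code a subset of $\mu$ in a subgroup of $\Sym(3)^\lambda$, and
show that the images of four elements under an embedding, together with a
guess at a club, determine it.]
\end{enumerate}
\medskip

\noindent \S3 \quad More on singular cardinals
\begin{enumerate}
\item[] [We allow the target groups to be larger than $\lambda$. The main
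conclusion does not depend on this section.]
\end{enumerate}

\section{Introduction}

A group of cardinality $\lambda$ is \emph{universal} if every group of
cardinality $\lambda$ embeds into it. Such a group exists when
$\lambda=2^{<\lambda}>\aleph_0$, and the problem is what happens in other
cardinals. For background see Kojman--Shelah \cite{KS}, where club guessing
was applied to the parallel problem for linear orders, and the survey
\cite{Dz}. Our aim is a simple proof of the following result of Shelah
\cite[Conclusion 0.1]{Sh820}.

\begin{conclusion}\label{main}
1) The oak property (Definition \ref{oakdef}) holds for the class of groups,
by a quantifier free formula.

\noindent
2) No group of cardinality $\lambda$ is universal, provided that
\begin{enumerate}
\item[$(a)$] $\kappa=\cf(\mu)<\mu$,
\item[$(b)$] $\lambda=\mu^{++}<\pp_{J^{\bd}_\kappa}(\mu)$,
\item[$(c)$] $|\alpha|^\kappa<\mu$ for all $\alpha<\mu$.
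\end{enumerate}
\end{conclusion}

\begin{proof}
1) This is Claim \ref{oak}.

\noindent
2) By definition, $\pp_{J^{\bd}_\kappa}(\mu)$ is a supremum of true
cofinalities of products $\prod_{i<\kappa}\mu_i/J^{\bd}_\kappa$ with
$\mu_i<\mu$. Each such product has at most $\mu^\kappa\le 2^\mu$ elements. So
$\mu^+<\lambda=\cf(\lambda)<2^\mu$, and Theorem \ref{nouniv} applies.
\end{proof}

We know of two earlier routes to part (2). In \cite{Sh820} it is deduced from
part (1) by the method of D\v{z}amonja--Shelah \cite{DS}. That method attaches
invariants to filtrations of models. It needs two auxiliary families which
guess sets of $\kappa$ parameters, and a club guessing sequence with few
initial segments, whose existence rests on \cite{Sh420}. The second route,
which is the closest to ours, is \cite{Sh1029}. There Shelah introduces the
olive property, proves a general non-existence theorem for it from a principle
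${\rm Qr}_1$, and then shows that groups have the property. This already gives
non-existence under hypotheses of the form $\mu^+<\lambda<2^\mu$, and treats
locally finite groups too; we claim no novelty for that wider range.

What we add is a coding which makes the general machinery unnecessary. The
groups that we try to embed are generated by two-valued functions in
$\Sym(3)^\lambda$, so every relation we need is read off coordinate by
coordinate. The contradiction is that an element commuting with $u$ and $z$
must commute with $zuz^{-1}$. Only four elements of the target group have to be
fixed, so the pigeonhole principle replaces the auxiliary families, and clause
$(c)$ is never used. The guessing which remains is weak enough to be proved in
two paragraphs (Claim \ref{guess}). No group presentations, model theory or pcf
theorems are used, and we quote nothing beyond the basic properties of clubs.

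Three ideas are borrowed. Comparing two embeddings which agree at one place,
and reflecting that place downward, occurs in \cite[Theorem 1.6]{KS} and
underlies \cite{Sh1029}. Recording by a ternary relation that a set misses an
interval is the idea of the olive property, and it is noted in \cite{Sh1029}
that no bound on initial segments is then required. Lastly, the proof of
\ref{guess} is Shelah's thinning argument for club guessing
\cite[Ch.~III]{Shg}, applied to initial segments of ladders.

The other results of \cite{Sh820}, on Abelian groups and on arbitrary theories
with the oak property, are not treated here.

\begin{notation}
1) $\kappa,\lambda,\mu,\chi$ are infinite cardinals, and $[\alpha,\beta)$ is an
interval of ordinals. A club is a closed unbounded set.

\noindent
2) $\Sym(\Omega)$ is the group of all permutations of $\Omega$.

\noindent
3) For a group $K$, the group of all functions from $\lambda$ to $K$ is
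$K^\lambda$. For $s\in K$ and $X\subseteq\lambda$, let $s_X\in K^\lambda$ have
value $s$ on $X$ and value $1$ elsewhere.
\end{notation}

\section{On the oak property}

We recall the definition from \cite{DS} and \cite[Definition 2.1]{Sh820}, in
the case that concerns us.

\begin{definition}\label{oakdef}
A formula $\varphi(x,y,z)$ exhibits the \emph{oak property} for groups if for
all $\kappa,\lambda$ some group contains elements $a_i$ $(i<\kappa)$, $b_\eta$
$(\eta\in{}^{\kappa>}\lambda)$ and $c_\nu$ $(\nu\in{}^\kappa\lambda)$ with
\begin{enumerate}
\item[$(a)$] $\varphi(a_i,b_{\nu\restriction i},c_\nu)$ for all $i<\kappa$ and
$\nu\in{}^\kappa\lambda$,
\item[$(b)$] if $\nu_1\restriction i\ne\nu_2\restriction i$, then no $y$
satisfies both $\varphi(a_i,y,c_{\nu_1})$ and $\varphi(a_i,y,c_{\nu_2})$,
\end{enumerate}
and moreover
\begin{enumerate}
\item[$(c)$] in any group, for any $x,z$, at most one $y$ satisfies
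$\varphi(x,y,z)$.
\end{enumerate}
\end{definition}

\begin{claim}\label{oak}
The formula $y=zxz^{-1}$ exhibits the oak property for groups.
\end{claim}

\begin{proof}
Let $\Omega$ be the disjoint union of $\{*\}$, $\kappa$ and
${}^{\kappa>}\lambda$. In $\Sym(\Omega)$ take the transpositions $a_i=(*\ i)$
and $b_\eta=(*\ \eta)$. Let $c_\nu$ interchange $i$ and $\nu\restriction i$ for
each $i<\kappa$, and fix all other points. Then
$c_\nu a_ic_\nu^{-1}=b_{\nu\restriction i}$. This gives $(a)$, and also $(b)$
since the $b_\eta$ are distinct. Clause $(c)$ is trivial.
\end{proof}

\section{No universal group}

\begin{theorem}\label{nouniv}
Assume $\mu^+<\lambda=\cf(\lambda)<2^\mu$, and let $\cG$ be a family of fewer
than $2^\mu$ groups of cardinality $\lambda$. Then some subgroup of
$\Sym(3)^\lambda$ of cardinality $\lambda$ embeds into no member of $\cG$.
\end{theorem}

We begin with the guessing that the proof needs.

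\begin{claim}\label{guess}
If $\mu^+<\lambda=\cf(\lambda)$, then there is a family $\cC$ of at most
$\lambda$ subsets of $\lambda$, each of order type $\mu$, such that every club
of $\lambda$ includes a member of $\cC$.
\end{claim}

\begin{proof}
For each $\delta<\lambda$ of cofinality $\mu^+$ fix a club $e_\delta$ of
$\delta$ of order type $\mu^+$. Let $\cU$ consist of the proper initial
segments of the $e_\delta$; these are at most $\lambda$ sets, each of size at
most $\mu$. Every club $D$ of $\lambda$ meets some $U\in\cU$ in $\mu$ points.
Indeed, if $\delta$ is the supremum of the first $\mu^+$ members of $D$, then
$D\cap e_\delta$ is a club of $\delta$, and we cut $e_\delta$ after the first
$\mu$ members of this club.

Suppose the claim fails. Choose decreasing clubs $D_\varepsilon$ of $\lambda$,
for $\varepsilon\le\mu^+$, starting with $D_0=\lambda$ and intersecting at
limits, so that
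\[
U\in\cU\ \text{ and }\ |U\cap D_\varepsilon|=\mu
\quad\Longrightarrow\quad U\cap D_\varepsilon\nsubseteq D_{\varepsilon+1}.
\]
The successor step is possible, as otherwise the initial segments of order type
$\mu$ of these sets $U\cap D_\varepsilon$ would serve as $\cC$. Now take
$U\in\cU$ with $|U\cap D_{\mu^+}|=\mu$. The sequence
$\langle U\cap D_\varepsilon:\varepsilon<\mu^+\rangle$ is strictly decreasing,
although $|U|=\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of \ref{nouniv}]
\underline{Step A}: The groups.

In $\Sym(3)$ let $a=(1\,2)$, $b=(1\,3)$, $c=(2\,3)$, so $cac^{-1}=b$ and
$ab\ne ba$. Hence in $\Sym(3)^\lambda$:
\begin{enumerate}
\item[$(*)_1$] if $X\cap Y=\emptyset$, then $s_X$ commutes with $t_Y$, for any
$s,t$;
\item[$(*)_2$] if $\xi\in X$, then $a_X$ commutes with $a_{\{\xi\}}$ but not
with $b_{\{\xi\}}$;
\item[$(*)_3$] if $\xi\in X$, then $c_X\,a_{\{\xi\}}\,c_X^{-1}=b_{\{\xi\}}$.
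\end{enumerate}
Fix $\cC$ as in \ref{guess}. For $B\subseteq\mu$, and $C\in\cC$ with increasing
enumeration $\langle\gamma_i:i<\mu\rangle$, let
\[
A(C,B)=\bigcup_{i\in B}[\gamma_i,\gamma_{i+1}).
\]
Let $H_B$ be the subgroup of $\Sym(3)^\lambda$ generated by
\[
a_{\{\xi\}},\ b_{\{\xi\}},\ a_{[0,\xi)}\quad(\xi<\lambda)
\qquad\text{and}\qquad c_{A(C,B)}\quad(C\in\cC).
\]
It has cardinality $\lambda$. Suppose for a contradiction that for each
$B\subseteq\mu$ there is an embedding $f_B$ of $H_B$ into some $G_B\in\cG$. We
may assume that every member of $\cG$ has underlying set $\lambda$. Write
\[
u_B(\xi)=f_B(a_{\{\xi\}}),\qquad v_B(\xi)=f_B(b_{\{\xi\}}),\qquad
w_B(\xi)=f_B(a_{[0,\xi)}).
\]

\medskip\noindent
\underline{Step B}: Two embeddings which agree.

For finite $F\subseteq G_B$, the \emph{$B$-pattern of $\xi$ over $F$} records,
for each of $u_B(\xi)$, $v_B(\xi)$, $w_B(\xi)$, which members of $F$ commute
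with it. There is a club $E_B$ of $\lambda$ such that for $\gamma\in E_B$:
\begin{enumerate}
\item[$(*)_4$] if $\xi<\gamma$, then $u_B(\xi),v_B(\xi),w_B(\xi)<\gamma$;
\item[$(*)_5$] if $\alpha<\gamma\le\delta<\lambda$ and $F\subseteq\gamma$ is
finite, then some $\xi\in[\alpha,\gamma)$ has the same $B$-pattern over $F$ as
$\delta$.
\end{enumerate}
[Why? There are finitely many patterns over $F$. So for some
$h(\alpha,F)<\lambda$, all those occurring in $[\alpha,\lambda)$ occur in
$[\alpha,h(\alpha,F))$. Take the limit ordinals closed under $u_B,v_B,w_B$
and $h$.]

Choose $C_B\in\cC$ with $C_B\subseteq E_B$, put $\delta_B=\sup C_B<\lambda$,
and consider the tuple
\[
\bigl(G_B,\ C_B,\ u_B(\delta_B),\ v_B(\delta_B),\ w_B(\delta_B),\
f_B(c_{A(C_B,B)})\bigr).
\]
It has at most $|\cG|\cdot\lambda<2^\mu$ possible values, so two sets
$B\ne B'$ yield the same tuple. Call its first two entries $G,C$ and its last
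entry $z$, and let $\delta=\sup C$. By symmetry we may assume that there is
$i\in B'\setminus B$. In the enumeration of $C$ let $\alpha=\gamma_i$ and
$\gamma=\gamma_{i+1}$. Then $\alpha<\gamma<\delta$ and
\begin{enumerate}
\item[$(*)_6$] $\gamma\in E_B\cap E_{B'}$, and the interval $[\alpha,\gamma)$
is disjoint from $A(C,B)$ and included in $A(C,B')$.
\end{enumerate}

\medskip\noindent
\underline{Step C}: The contradiction.

We work in $G$, and reflect $\delta$ below $\gamma$ once for each embedding.

By $(*)_1$, the element $w_B(\alpha)$ commutes with
$u_B(\delta)=u_{B'}(\delta)$ and with $v_B(\delta)=v_{B'}(\delta)$. By $(*)_4$
we may apply $(*)_5$ to $B'$ with $F=\{w_B(\alpha)\}$. We get
$\xi\in[\alpha,\gamma)$ such that, writing $u=u_{B'}(\xi)$ and $v=v_{B'}(\xi)$,
\[
w_B(\alpha)\text{ commutes with both }u\text{ and }v.
\]
By $(*)_2$ and the injectivity of $f_{B'}$, the element
$w_{B'}(\delta)=w_B(\delta)$ commutes with $u$ but not with $v$. By $(*)_4$ we
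may apply $(*)_5$ to $B$ with $F=\{u,v\}$. We get $\beta\in[\alpha,\gamma)$
such that
\[
w_B(\beta)\text{ commutes with }u\text{ but not with }v.
\]
Therefore
\[
g=w_B(\alpha)^{-1}w_B(\beta)=f_B(a_{[\alpha,\beta)})
\]
commutes with $u$ but not with $v$.

Now use $(*)_6$. Since $z=f_B(c_{A(C,B)})$, by $(*)_1$ the element $g$ commutes
with $z$. Since also $z=f_{B'}(c_{A(C,B')})$, by $(*)_3$ we have $v=zuz^{-1}$.
So $g$ commutes with $v$, a contradiction.
\end{proof}

\begin{remark}
We used only that in $\Sym(3)$ some element fails to commute with one of its
conjugates, that is, $\Sym(3)$ is not a $2$-Engel group. Any such group can
replace it. So for $\lambda$ as in \ref{nouniv}, a variety of groups which is
not $2$-Engel has no universal member of cardinality $\lambda$. Examples are
the metabelian groups, and the nilpotent groups of class at most $n$ for
$n\ge3$ (use the dihedral group of order $16$).
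\end{remark}

\section{More on singular cardinals}

The hypotheses of \ref{main}(2) are offered in \cite{Sh820} as an example; the
general statement \cite[Claim 3.1]{Sh820} also reaches singular cardinals, as
does \cite{Sh1029}. For groups, the proof above covers this too.

\begin{definition}
For a proper ideal $J$ on $\lambda$, let $\mathbf U_J(\chi)$ be the least size
of a family $\cP\subseteq[\chi]^{\le\lambda}$ such that every
$p:\lambda\to\chi$ satisfies $p^{-1}[T]\notin J$ for some $T\in\cP$.
\end{definition}

\begin{claim}\label{sing}
Assume
\begin{enumerate}
\item[$(a)$] $\mu<\lambda=\cf(\lambda)\le\chi$, $S\subseteq\lambda$, and
$C_\delta\subseteq\delta$ has order type $\mu$ for $\delta\in S$;
\item[$(b)$] $\lambda\notin J$, where $J$ consists of the $X\subseteq\lambda$
such that some club of $\lambda$ includes no $C_\delta$ with
$\delta\in S\cap X$;
\item[$(c)$] $\chi+\mathbf U_J(\chi)<2^\mu$.
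\end{enumerate}
If $\cG$ is a family of fewer than $2^\mu$ groups of cardinality $\chi$, then
some subgroup of $\Sym(3)^\lambda$ of cardinality $\lambda$ embeds into no
member of $\cG$. Hence some group of cardinality $\chi$ embeds into no member
of $\cG$.
\end{claim}

\begin{proof}
Suppose not. Define $H_B,f_B,G_B,u_B,v_B,w_B$ as in Step A, using
$\cC=\{C_\delta:\delta\in S\}$, but without identifying the underlying sets
with $\lambda$. For $G\in\cG$ fix a family $\cP_G$ of non-empty subsets of
$G^3$ witnessing $\mathbf U_J(\chi)$. For each $G$ and $T\in\cP_G$ fix a list
$\langle g_\varepsilon:\varepsilon<\lambda\rangle$, possibly with repetitions,
of the entries of the triples in $T$, and let
$L^{G,T}_\gamma=\{g_\varepsilon:\varepsilon<\gamma\}$.

For each $B$ choose $T_B\in\cP_{G_B}$ such that
\[
S_B=\{\xi<\lambda:(u_B(\xi),v_B(\xi),w_B(\xi))\in T_B\}\notin J.
\]
Closing off as in Step B, we get a club $E_B$ such that for $\gamma\in E_B$ and
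$L=L^{G_B,T_B}_\gamma$:
\begin{enumerate}
\item[$(*)'_4$] if $\xi\in S_B\cap\gamma$, then
$u_B(\xi),v_B(\xi),w_B(\xi)\in L$;
\item[$(*)'_5$] if $\alpha<\gamma\le\delta\in S_B$ and $F\subseteq L$ is
finite, then some $\xi\in S_B\cap[\alpha,\gamma)$ has the same $B$-pattern over
$F$ as $\delta$.
\end{enumerate}
As $S_B\notin J$, there is $\delta=\delta_B\in S\cap S_B$ with
$C_\delta\subseteq E_B$. By $(c)$, two sets $B\ne B'$ yield the same tuple
\[
\bigl(G_B,\ T_B,\ \delta,\ u_B(\delta),\ v_B(\delta),\ w_B(\delta),\
f_B(c_{A(C_\delta,B)})\bigr).
\]
Call its first entry $G$ and its last entry $z$. Say $i\in B'\setminus B$. Let
$C=C_\delta$ and $\gamma=\gamma_{i+1}$, and by $(*)'_5$ with $F=\emptyset$
choose $\alpha\in S_B\cap[\gamma_i,\gamma)$. Then $(*)_6$ holds,
$\delta\in S_B\cap S_{B'}$, and the set $L$ is the same for $B$ and $B'$. So
Step C, with $(*)'_4,(*)'_5$ in place of $(*)_4,(*)_5$, gives $\xi\in S_{B'}$,
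then $\beta\in S_B$, and the same contradiction.

For the last assertion, take the direct product of the omitted group with any
group of cardinality $\chi$.
\end{proof}

\begin{remark}
The hypotheses of \cite[Claim 3.1]{Sh820} include $(a)$ and $(b)$ with
$\chi=\lambda_1>\lambda$, and they give
$\mathbf U_J(\lambda_1)<\lambda_2\le\cf([\mu]^\kappa,\subseteq)\le2^\mu$.
Constant functions show that $\lambda_1\le\mathbf U_J(\lambda_1)$, so $(c)$
holds as well. Thus \ref{sing} yields the conclusion of that claim for groups,
without its families $\cP_1,\cP_2$ and without its bound on the number of
initial segments of the $C_\delta$.
\end{remark}

\end{document}
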